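\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\oo}{{\mathbf o}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\ww}{{\mathbf w}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

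\begin{document}
\title[Equilibrium measures for arbitrary weights]{Existence and classification of equilibrium measures in the Hammersley model with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all equilibrium measures of the Hammersley interacting fluid system, for every distribution of the weights. If the time constant of the last-passage model is finite, then Busemann functions exist, and the equilibrium measures are exactly the mixtures of their laws. We also find the exact domain of attraction of each extremal measure. If the time constant is infinite, then there is no equilibrium measure. No translation invariance or integrability of the measures is assumed. Cator and Pimentel had proved existence, and uniqueness among spatially ergodic measures, for weights with an exponential moment.
\end{abstract}

\maketitle

\section{Introduction}

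Aldous \& Diaconis \cite{AD} showed that the longest increasing path through a planar Poisson process can be studied by means of the equilibria of a particle system on the line. This paper concerns the weighted version of their model. Let $\PP\subseteq\R^2$ be a Poisson process of intensity one, whose points carry i.i.d.\ weights $\omega_\pp\in(0,\infty)$ with distribution function $F$. We regard the weights as part of $\PP$. For $\pp\le\qq$ (coordinatewise), the last-passage time $L(\pp,\qq)$ is the largest total weight of an increasing chain of points of $\PP$ in $(p_1,q_1]\times(p_2,q_2]$. With $\ee=(1,1)$, the time constant is
\[
\gamma=\gamma(F)=\sup_{n\ge1}\frac{\E L(\0,n\ee)}{n}\in(0,\infty].
\]
The second coordinate plays the role of time. In the associated fluid system, a point at $(x,t)$ with weight $\omega$ moves to $x$, at time $t$, the first $\omega$ units of fluid lying to the right of $x$.

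Cator \& Pimentel \cite{CP} studied this system when $F$ has an exponential moment. From the Busemann function in direction $\alpha\in(\pi,3\pi/2)$ they built a random measure $\nu_\alpha$. Their main result \cite[Theorem 5.3]{CP} says that $\nu_\alpha$ is time invariant and spatially ergodic, that its intensity is $\frac\gamma2\sqrt{\tan\alpha}$, and that these properties determine its law. The exponential moment enters through the fluctuation bounds required by Newman's approach to semi-infinite geodesics \cite{Ne,Wu,CPshape}.

We make no assumption on $F$, and we prove that
\begin{equation}\label{eq:main}
\text{the fluid system has an equilibrium measure}\quad\Longleftrightarrow\quad\gamma(F)<\infty .
\end{equation}
When $\gamma<\infty$ we construct the measures $\nu_\alpha$, and show that they are mixing and have the intensity above (Theorem \ref{thm:bus} and Corollary \ref{cor:exist}). We then show that \emph{every} equilibrium measure is a mixture of their laws (Theorem \ref{thm:class}), so that translation invariance becomes a conclusion. Moreover, the system started from a deterministic $\nu$ converges to $\nu_\alpha$ if and only if $\nu$ has density $\frac\gamma2\sqrt{\tan\alpha}$ at $-\infty$ (Theorem \ref{thm:attr}). When $\gamma=\infty$ we show that no equilibrium measure exists (Theorem \ref{thm:none}). Here it is easy to exclude equilibria whose mean density and mean flux are both finite, by taking expectations. The point is to exclude all the others.

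Baslingker, Spivak \& Vir\'ag \cite[Theorem 3]{BSV} recently proved that $\gamma(F)$ lies between two universal positive multiples of $I(F)^{3/4}$, where
\[
I(F)=\int_0^\infty x^{1/3}\big(1-F(x)\big)^{2/3}\,dx .
\]
Our proofs do not use their theorem, but it turns \eqref{eq:main} into the explicit criterion $I(F)<\infty$. For instance, if $1-F(x)\sim x^{-2}(\log x)^{-\theta}$, then equilibria exist exactly when $\theta>3/2$. Thus a finite variance is not enough.

Let us compare with related work. In the classical case of unit weights, the translation invariant equilibria of finite intensity are mixed Poisson processes \cite{AD}. Bakhtin, Cator \& Khanin \cite{BCK} used Newman's approach to construct stationary solutions of the Burgers equation with Poisson forcing, and proved that they attract solutions started in the distant past. A second approach, through weak limits, is due to Damron \& Hanson \cite{DH} and to Georgiou, Rassoul-Agha \& Sepp\"al\"ainen \cite{GRS}. The latter paper treats lattice last-passage percolation with $2+\eps$ moments, and obtains Busemann limits under differentiability assumptions on the shape function. Differentiability has now been proved for nonnegative weights with $4+\eps$ moments \cite{JRS}. Classifications that do not assume translation invariance are known in some models with explicit equilibria, such as the exclusion process \cite{Li} and half-space geometric last-passage percolation \cite{DSY}. We know of no earlier necessary and sufficient condition on the weights for a last-passage model to have an equilibrium.

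Our construction uses neither fluctuation bounds for $L$ nor weak limits. It rests on record times of the sequence $L(\0,n\ee)$, an idea akin to the lemma of Karlsson \& Margulis \cite{KM} on subadditive cocycles and to Hoffman's averaging along a line \cite{Ho}. The comparison of increments by crossing paths is standard (see \cite{GRS}), and the passage from Busemann functions to equilibria is that of \cite{CP}. For non-existence, we adapt the idea of L\'evy's maximal inequality to show that in equilibrium the mass and the flux are comparable on all scales at once. This leads to a deterministic normalization for both, which we contradict by an argument of Aaronson \cite{Aa} on ergodic sums with infinite mean.

\medskip
\noindent{\bf Overview.} Section \ref{sec:straight} proves that geodesics are asymptotically straight, and Section \ref{sec:bus} constructs the Busemann function. Section \ref{sec:fluid} introduces the fluid system. Section \ref{sec:class} classifies its equilibrium measures and their domains of attraction when $\gamma<\infty$. Section \ref{sec:none} treats $\gamma=\infty$. Two routine lemmas are proved in the Appendix.

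\section{Shape function and straightness of geodesics}\label{sec:straight}

The law of $\PP$ is invariant under translations, under reflection in the diagonal, and under the maps
\begin{equation}\label{eq:sym}
(x,t)\mapsto(\lambda x,t/\lambda),\qquad\lambda>0 .
\end{equation}
It is mixing under translations. Also, $L(\pp,\qq)\ge L(\pp,\vv)+L(\vv,\qq)$ for $\pp\le\vv\le\qq$. A \emph{geodesic} from $\pp$ to $\qq$ is the polygonal path from $\pp$ to $\qq$ through the points of a maximizing chain. It need not be unique. If $\uu\le\vv\le\ww$ lie on a geodesic, then $L(\uu,\ww)=L(\uu,\vv)+L(\vv,\ww)$.

If a geodesic from $\pp$ to $\qq'$ meets a geodesic from $\pp'$ to $\qq$, then switching paths at a common point gives
\begin{equation}\label{eq:cross}
L(\pp,\qq')-L(\pp,\qq)\le L(\pp',\qq')-L(\pp',\qq).
\end{equation}
Write $\pp\preceq\pp'$ if $p_1\le p_1'$ and $p_2\ge p_2'$. The two geodesics must meet if
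\begin{equation}\label{eq:config}
\pp\preceq\pp',\qquad\qq\preceq\qq',\qquad\pp\le\qq',\qquad\pp'\le\qq ,
\end{equation}
since the first then crosses $[p_1',q_1]\times[p_2,q_2']$ from left to right, and the second crosses it from bottom to top.

Let $L^K$ be the last-passage time for the weights $\min(\omega_\pp,K)$, and let $\gamma_K$ be its time constant. Comparison with unit weights shows that $\gamma_K<\infty$, and $\gamma_K\uparrow\gamma$ by monotone convergence. The next two lemmas are proved in the Appendix.

\begin{lem}\label{lem:conc}
Let $F$ be arbitrary, $X=L^K(\pp,\qq)$ with $\pp<\qq$, and $u>0$. Then
\[
\P(X\ge2\E X+u)\le\exp(-u/K),\qquad \P(X\le\E X-u)\le\exp\Big(-\frac{u^2}{2K\E X}\Big).
\]
\end{lem}

\emph{In the rest of this section and in Section \ref{sec:bus} we assume that $\gamma<\infty$.} Put $f(x,t)=\gamma\sqrt{xt}$.

\begin{lem}\label{lem:shape}
With probability one, $L(\0,n\ee)/n\to\gamma$, and the following holds for all sequences $\pp_n\le\qq_n$ and $r_n\to\infty$. If $\pp_n/r_n\to\ba$ and $\qq_n/r_n\to\bb$, then
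\[
\liminf_{n\to\infty}L(\pp_n,\qq_n)/r_n\ge f(\bb-\ba).
\]
If in addition $(\qq_n)$ is bounded, then $L(\pp_n,\qq_n)/r_n\to f(-\ba)$.
\end{lem}

Let $|\cdot|$ be the $\ell^1$ norm. A sequence $(\pp_n)$ \emph{has direction} $\beta\in[\pi,3\pi/2]$ if $|\pp_n|\to\infty$ and $\arg\pp_n\to\beta$. For $\alpha\in(\pi,3\pi/2)$ put $\ee_\alpha=(1/\sqrt{\tan\alpha},\sqrt{\tan\alpha})$, so that $(-n\ee_\alpha)$ has direction $\alpha$. Fix a countable dense set $\calD\subset(\pi,3\pi/2)$.

Given $\alpha$, $\eps>0$ and $\oo\in\R^2$, call a point $\rr=\oo-n\ee_\alpha$, with $n$ a positive integer, \emph{admissible} if
\begin{equation}\label{eq:record}
L(\rr,\oo+\ell\ee_\alpha)-L(\rr,\oo)\le(\gamma+\eps)\ell\qquad\text{for all integers }\ell\ge0 .
\end{equation}
Call $\oo$ an \emph{$(\alpha,\eps)$-record} if there are infinitely many admissible points.

\begin{lem}\label{lem:record}
Fix $\alpha$ and $\eps$. With probability one, $-m\ee_\alpha$ is an $(\alpha,\eps)$-record for infinitely many integers $m\ge1$.
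\end{lem}
\begin{pf}
By \eqref{eq:sym} we may take $\ee_\alpha=\ee$. Put $a_n=L(\0,n\ee)-(\gamma+\eps)n$ and $a_n^*=\max_{i\ge n}a_i$. Almost surely $a_n/n\to-\eps$, and so $a_n^*/n\to-\eps$. Since $a_{n+1}\ge a_n-(\gamma+\eps)$,
\[
a_n^*-a_{n+1}^*\le(\gamma+\eps)\,{\mathbf 1}\{a_n=a_n^*\}.
\]
Hence $\{n:a_n=a_n^*\}$ has lower density at least $\eps/(\gamma+\eps)$, and Fatou's lemma gives $\limsup_n\P(a_n=a_n^*)>0$. By translation invariance, $\P(a_n=a_n^*)$ is the probability that $-n\ee$ is admissible for $\oo=\0$. So $\0$ is a record with positive probability, and the ergodic theorem finishes the proof.
\end{pf}

\begin{prop}\label{prop:straight}
With probability one the following holds for all $\beta\in[\pi,3\pi/2]$. Suppose that $(\pp_n)$ has direction $\beta$, that $(\qq_n)$ is bounded, that $\vv_n$ lies on a geodesic from $\pp_n$ to $\qq_n$, and that $|\vv_n|\to\infty$. Then $(\vv_n)$ has direction $\beta$.
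\end{prop}
\begin{pf}
We work on the event where Lemma \ref{lem:shape} holds, and Lemma \ref{lem:record} holds for all $\alpha\in\calD$ and rational $\eps$.

Let $\oo$ be an $(\alpha,\eps)$-record, and let $\Gamma$ be the union of all geodesics from admissible points to $\oo$. Suppose that
\begin{equation}\label{eq:wvq}
\ww\in\Gamma,\qquad\qq\ge\oo,\qquad\ww\le\vv\le\qq,\qquad L(\ww,\qq)=L(\ww,\vv)+L(\vv,\qq).
\end{equation}
Let $\rr$ be an admissible point with a geodesic to $\oo$ through $\ww$. If $\oo+\ell\ee_\alpha\ge\qq$, then
\begin{align*}
L(\rr,\oo+\ell\ee_\alpha)&\ge L(\rr,\ww)+L(\ww,\vv)+L(\vv,\oo+\ell\ee_\alpha),\\
L(\rr,\oo)=L(\rr,\ww)+L(\ww,\oo)&\le L(\rr,\ww)+L(\ww,\vv)+L(\vv,\qq).
\end{align*}
Subtracting, and using \eqref{eq:record}, we get
\[
L(\vv,\oo+\ell\ee_\alpha)-L(\vv,\qq)\le(\gamma+\eps)\ell .
\]
Now let $(\ww_n,\vv_n,\qq_n)$ satisfy \eqref{eq:wvq}, with $\qq_n$ bounded, $|\vv_n|\to\infty$ and $\vv_n/|\vv_n|\to-\uu$. Taking $\ell=\lfloor|\vv_n|\rfloor$ and applying Lemma \ref{lem:shape} gives
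\[
f(\uu+\ee_\alpha)-f(\uu)-\gamma\le\eps .
\]
The left side is continuous on the compact set $\{\uu\ge\0,\ |\uu|=1\}$. By the Cauchy--Schwarz inequality it is positive unless $\uu$ is parallel to $\ee_\alpha$. So, given $\alpha$ and $\delta>0$, we can choose $\eps$ so small that:
\begin{enumerate}
\item for every sequence satisfying \eqref{eq:wvq} with $\qq_n$ bounded and $|\vv_n|\to\infty$, all limit points of $\arg\vv_n$ are within $\delta$ of $\alpha$;
\item $|\arg\ww-\alpha|\le2\delta$ for all $\ww\in\Gamma$ outside a bounded set.
\end{enumerate}
Indeed, (2) is the case $\vv_n=\ww_n$, $\qq_n=\oo$ of (1).

Suppose the proposition fails, so that along a subsequence $(\vv_n)$ has a direction $\beta'\ne\beta$. Choose $\alpha\in\calD$ strictly between $\beta$ and $\beta'$, and $\delta$ with $3\delta<\min(|\alpha-\beta|,|\alpha-\beta'|)$. Choose $\eps$ as above, and an $(\alpha,\eps)$-record $\oo$ with $\oo\le\qq_n$ for all $n$. For each $n$ take a geodesic to $\oo$ from an admissible point $\rr_n\le\pp_n$. Increasing paths are continuous graphs over the variable $x+t$. By (2), for large $n$ the points $\pp_n$ and $\vv_n$ lie on opposite sides of this geodesic. The geodesic from $\pp_n$ to $\qq_n$ therefore meets it at a point $\ww_n$ between $\pp_n$ and $\vv_n$. Then $(\ww_n,\vv_n,\qq_n)$ satisfies \eqref{eq:wvq}, and (1) gives $|\beta'-\alpha|\le\delta$, a contradiction.
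\end{pf}

\begin{coro}\label{cor:order}
With probability one the following holds. Let $\qq\preceq\qq'$, and let $\pp_n\le\qq'$ and $\pp_n'\le\qq$ have directions $\beta$ and $\beta'$, where $\pi\le\beta<\beta'\le3\pi/2$. Then for all large $n$ both $\pp_n$ and $\pp_n'$ are $\le\qq$ and $\le\qq'$, and
\[
L(\pp_n,\qq')-L(\pp_n,\qq)\le L(\pp_n',\qq')-L(\pp_n',\qq).
\]
\end{coro}
\begin{pf}
Take geodesics from $\pp_n$ to $\qq'$ and from $\pp_n'$ to $\qq$. If $c_n\to-\infty$ slowly enough, they meet the line $x+t=c_n$, at points $\vv_n$ and $\vv_n'$. By Proposition \ref{prop:straight}, $\vv_n\preceq\vv_n'$ for large $n$. By \eqref{eq:config}, applied to $\vv_n$ and $\vv'_n$, the geodesics meet, and \eqref{eq:cross} follows.
\end{pf}

\section{The Busemann function}\label{sec:bus}

Call $h:\R^2\to\R$ a \emph{solution} if
\begin{equation}\label{eq:sol}
h(x,t)=\sup_{z\le x}\big\{h(z,s)+L((z,s),(x,t))\big\}\qquad\text{for all $x$ and all }s\le t .
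\end{equation}
In particular, $h(\qq)\ge h(\pp)+L(\pp,\qq)$ for $\pp\le\qq$. Put
\[
\rho(\alpha)=\frac\gamma2\sqrt{\tan\alpha},\qquad\rho^*(\alpha)=\frac{\gamma}{2\sqrt{\tan\alpha}} .
\]

\begin{thm}\label{thm:bus}
Assume $\gamma<\infty$ and fix $\alpha\in(\pi,3\pi/2)$. With probability one there is a right-continuous solution $h_\alpha$ such that, for every sequence $(\pp_n)$ with direction $\alpha$,
\begin{equation}\label{eq:bus}
L(\pp_n,\qq)-L(\pp_n,\0)\to h_\alpha(\qq)\qquad\text{locally uniformly in }\qq .
\end{equation}
Furthermore, $\E h_\alpha(x,t)=\rho(\alpha)x+\rho^*(\alpha)t$.
\end{thm}

The Busemann function is $B_\alpha(\pp,\qq)=h_\alpha(\qq)-h_\alpha(\pp)$. By \eqref{eq:bus} it is a translation covariant function of $\PP$. When $F$ has an exponential moment it is the function that \cite{CP} defines by coalescence of rays. We neither use nor prove coalescence.

\medskip
\begin{pf}
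\emph{Limits at rational points.} For rational $\qq\preceq\qq'$, let $\underline B_\alpha$ and $\overline B_\alpha$ be the lower and upper limits of $L(\pp,\qq')-L(\pp,\qq)$ as $|\pp|\to\infty$ and $\arg\pp\to\alpha$. By Corollary \ref{cor:order}, almost surely
\begin{equation}\label{eq:mono}
\overline B_\alpha\le\underline B_{\alpha'}\qquad\text{for all }\alpha<\alpha' .
\end{equation}
For $\sigma\in\calD$, choose a $(\sigma,1)$-record $\oo$ and an integer $\ell$ such that $\qq$ and $\qq'$ lie between $\oo$ and $\oo+\ell\ee_\sigma$. Then $|L(\rr,\qq')-L(\rr,\qq)|\le(\gamma+1)\ell$ for all admissible $\rr$. Hence $\underline B_\sigma<\infty$ and $\overline B_\sigma>-\infty$. By \eqref{eq:mono}, all the $\underline B_\alpha$ and $\overline B_\alpha$ are finite, and $\underline B_\alpha=\overline B_\alpha$ except for countably many $\alpha$. Every rational point is reached from $\0$ by one horizontal and one vertical step. So almost surely, for all but countably many $\alpha$, the following event occurs:
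\[
\Omega_\alpha=\Big\{\lim_{|\pp|\to\infty,\ \arg\pp\to\alpha}\big(L(\pp,\qq)-L(\pp,\0)\big)\text{ exists in $\R$ for all rational }\qq\Big\}.
\]
The value $L(\pp,\qq)$ does not change when $\pp$ is moved slightly up and to the right. We may therefore restrict to rational $\pp$, and so the indicator of $\Omega_\alpha$ is jointly measurable in $(\alpha,\PP)$.

\emph{Uniform convergence.} Suppose that $\Omega_\alpha$ and the event of Proposition \ref{prop:straight} occur. Let $(\pp_n)$ have direction $\alpha$, and let $Q=[-M,M)^2$. There is an $N$ such that for $n\ge N$ every geodesic from $\pp_n$ to a point of $Q$ meets $[-N,-M]^2$. Otherwise there are $n_i\ge i$ and geodesics from $\pp_{n_i}$ to $Q$ that miss $[-i,-M]^2$. But their points on the lines $x+t=-\min(i,|\pp_{n_i}|)$ have direction $\alpha$, and so lie in $[-i,-M]^2$ for large $i$. Thus, for large $n$,
\[
L(\pp_n,\qq)=\max_{\vv\in[-N,-M]^2}\{L(\pp_n,\vv)+L(\vv,\qq)\},\qquad\qq\in Q .
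\]
The horizontal and vertical lines through the points of $\PP\cap[-N,M]^2$ cut $Q$ into finitely many cells of the form $[a,b)\times[c,d)$. The right side is constant on each cell, and each cell contains a rational point. This proves \eqref{eq:bus}, with a right-continuous limit, which is determined by its values at rational points.

If $(x,s),(x,t)\in Q$ and $s\le t$, then for large $n$ a geodesic from $\pp_n$ to $(x,t)$ passes through some $(z,s)$ with $-N\le z\le x$. Uniform convergence now gives ``$\le$'' in \eqref{eq:sol}. Superadditivity gives ``$\ge$''.

By Fubini's theorem, the first assertion of the theorem holds for Lebesgue almost every $\alpha$. The maps \eqref{eq:sym} act transitively on directions, so it holds for every $\alpha$. They also show that, as processes,
\begin{equation}\label{eq:scale}
h_\alpha(x,t)\eqd h_{5\pi/4}\big(x\sqrt{\tan\alpha},\,t/\sqrt{\tan\alpha}\big).
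\end{equation}

\emph{The mean.} Let $B=B_{5\pi/4}$. By the ergodic theorem for nonnegative variables, almost surely $B(-m\ee,(\ell-m)\ee)/\ell\to\E B(\0,\ee)$ as $\ell\to\infty$, for all integers $m$. Choosing $-m\ee$ to be a record, we see from \eqref{eq:record} that the limit is at most $\gamma+\eps$, for every $\eps$. It is at least $\gamma$ because $B\ge L$. By reflection symmetry, $\E B(\0,(1,0))=\E B(\0,(0,1))=\gamma/2$. The function $\qq\mapsto\E B(\0,\qq)$ is additive and monotone, hence linear. Now apply \eqref{eq:scale}.
\end{pf}

\section{The Hammersley interacting fluid system}\label{sec:fluid}

Let $F$ be arbitrary again. For a positive, locally finite measure $\nu$ on $\R$, write $\nu(x)=\nu((0,x])$ if $x\ge0$ and $\nu(x)=-\nu((x,0])$ if $x<0$. Following \cite{AD,CP}, put
\[
L_\nu(x,t)=\sup_{z\le x}\big\{\nu(z)+L((z,0),(x,t))\big\},\qquad t\ge0 .
\]
If $L_\nu$ is finite everywhere, the fluid system started from $\nu$ is given by
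\[
M_t^\nu((x,y])=L_\nu(y,t)-L_\nu(x,t).
\]
This defines a measure, since $L_\nu(y,t)=\max\{L_\nu(x,t),\nu(y)\}$ for $y$ slightly larger than $x$. Splitting geodesics at time $s$ shows that $L_\nu$ satisfies \eqref{eq:sol} for $0\le s\le t$. (In \cite{CP} chains may also use the left and bottom sides of a rectangle. For $\nu$ independent of the points at positive times, this almost surely gives the same process.)

A random measure $\nu$, independent of the points at positive times, is \emph{time invariant} if $L_\nu$ is almost surely finite and $M_t^\nu\eqd\nu$ for all $t\ge0$. Its law is then an \emph{equilibrium measure}. We impose no other condition.

\begin{coro}\label{cor:exist}
Assume $\gamma<\infty$, and define $\nu_\alpha$ by $\nu_\alpha(x)=h_\alpha(x,0)$. Then $\nu_\alpha$ is time invariant. It is stationary and mixing under translations of $\R$, with intensity $\rho(\alpha)$.
\end{coro}
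\begin{pf}
By \eqref{eq:bus}, $\nu_\alpha$ depends only on the points at times $t\le0$. By \eqref{eq:sol}, $L_{\nu_\alpha}=h_\alpha$ for $t\ge0$. So $M_t^{\nu_\alpha}((x,y])=B_\alpha((x,t),(y,t))$, and the law of this measure does not depend on $t$. As a translation covariant function of $\PP$, the measure $\nu_\alpha$ is stationary and mixing.
\end{pf}

Conversely, every equilibrium comes from a solution on the whole plane.

\begin{lem}\label{lem:ext}
Let $F$ be arbitrary and let $\nu$ be time invariant. One can construct, jointly with $\PP$, a solution $h$ with $h(\0)=0$ such that:
\begin{enumerate}
\item the joint law of $\PP$ and the increments of $h$ is invariant under translation by $(0,1)$;
\item for every $s\in\R$, the function $h(\cdot,s)-h(0,s)$ has the law of $\nu(\cdot)$;
\item for every $s\in\R$, the points at times $t>s$ are independent of the $\sigma$-algebra $\calF_s$ generated by the points and the increments of $h$ in $\{t\le s\}$.
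\end{enumerate}
\end{lem}
\begin{pf}
Let $\PP_n$ be the part of $\PP$ in $\R\times(n,n+1]$, translated by $(0,-n)$. The sequence $(M_n^\nu,\PP_n)_{n\ge0}$ is stationary. Extend it to a stationary sequence $(M_n,\PP_n)_{n\in\mathbb Z}$ by Kolmogorov's theorem. For every $N$, the measure $M_{-N}$ is independent of $(\PP_n)_{n\ge-N}$, and the later $M_n$ are obtained from it by the dynamics. The functions $L_{M_{-N}}$, started at time $-N$ and normalized to vanish at $\0$, are therefore consistent. They define $h$, and (1)--(3) follow.
\end{pf}

\section{Classification of the equilibrium measures}\label{sec:class}

Without spatial stationarity, we do not know in advance that an equilibrium has a density. We use instead the flux through a vertical line, which exists by stationarity in time.

\begin{thm}\label{thm:class}
Assume $\gamma<\infty$. A random measure $\nu$ is time invariant if and only if $\nu\eqd\nu_A$ for some random angle $A\in(\pi,3\pi/2)$ independent of $\PP$. The law of $A$ is determined by that of $\nu$. In particular, every equilibrium measure is translation invariant, and the laws of the $\nu_\alpha$ are exactly the extremal equilibrium measures, and exactly the spatially ergodic ones.
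\end{thm}
\begin{pf}
Each $\nu_A$ is time invariant by Corollary \ref{cor:exist}, and $\nu_A(x)/x\to\rho(A)$ almost surely as $x\to\infty$. So all the assertions follow once we show that every time invariant $\nu$ has this form.

Let $h$ be given by Lemma \ref{lem:ext}. By the ergodic theorem for nonnegative variables, $h(0,n)/n$ converges almost surely, as $n\to\pm\infty$, to a random variable $J\in[0,\infty]$ that is invariant under translation by $(0,1)$. For rational $\qq$, the ratio $h(\qq+(0,n))/n$ converges for the same reason. Its limit is again $J$, because the law of $h(\qq+(0,n))-h(0,n)$ does not depend on $n$. Similarly, $h_\alpha(\qq+(0,n))/n\to\rho^*(\alpha)$ for all $\alpha\in\calD$. Extend $\rho^*$ to a decreasing bijection from $[\pi,3\pi/2]$ to $[0,\infty]$, and define $A$ by $\rho^*(A)=J$.

Fix a rational $\qq$. By \eqref{eq:sol} there are points $\pp_n\le\qq$ with $|\pp_n|\to\infty$ and $h(\pp_n)+L(\pp_n,\qq)\to h(\qq)$. Passing to a subsequence, we may assume that they have a direction $\beta\in[\pi,3\pi/2]$. If $\uu\ge\pp_n$ for all large $n$, then $h(\uu)\ge h(\pp_n)+L(\pp_n,\uu)$, and so
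\begin{equation}\label{eq:opt}
h(\uu)-h(\qq)\ge\limsup_{n\to\infty}\big(L(\pp_n,\uu)-L(\pp_n,\qq)\big).
\end{equation}
For $\alpha\in\calD$, compare $\pp_n$ with $-n\ee_\alpha$ by Corollary \ref{cor:order}. This gives
\begin{equation}\label{eq:side}
h(\uu)-h(\qq)\ge B_\alpha(\qq,\uu)\quad\text{if}\quad
\begin{cases}\beta<\alpha\text{ and }\uu\preceq\qq,\text{ or}\\ \beta>\alpha\text{ and }\qq\preceq\uu .\end{cases}
\end{equation}
If $\beta<\alpha$, take $\uu=\qq+(0,n)$ and let $n\to\infty$. We get $J\ge\rho^*(\alpha)$, that is, $A\le\alpha$. If $\beta>\alpha$, taking $\uu=\qq-(0,n)$ gives $A\ge\alpha$. Since $\calD$ is dense, $\beta=A$, for every rational $\qq$.

On $\{A=\pi\}$, \eqref{eq:side} gives $h(0,1)\ge h_\alpha(0,1)$ for all $\alpha\in\calD$. By \eqref{eq:scale}, $h_\alpha(0,1)\to\infty$ in probability as $\alpha\downarrow\pi$. Hence $\P(A=\pi)=0$. In the same way, using $h(1,0)$, we get $\P(A=3\pi/2)=0$.

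For bounded measurable $\phi$, the variable $\E(\phi(A)\mid\PP)$ is a function of $\PP$ that is invariant under translation by $(0,1)$. It is therefore constant, so $A$ is independent of $\PP$. By Fubini's theorem, $\Omega_A$ occurs almost surely. Now \eqref{eq:opt} gives $h(\uu)-h(\qq)\ge B_A(\qq,\uu)$ for all rational $\qq$ and $\uu$. Exchanging $\qq$ and $\uu$ gives equality. By right-continuity, $h(\cdot,0)=\nu_A(\cdot)$.
\end{pf}

The same proof identifies the equilibria of the multi-class system, of which \cite[Section 7]{CP} constructs examples.

\begin{coro}
Assume $\gamma<\infty$. Let $(\nu^i)$ be a countable family of random measures whose joint law is preserved when all of them evolve with the same $\PP$. Then $(\nu^i)\eqd(\nu_{A_i})$ for a family of random angles $(A_i)$ independent of $\PP$.
\end{coro}
\begin{pf}
Carry out the construction of Lemma \ref{lem:ext} for the whole family, and apply the last proof to each member. The family $(A_i)$ is invariant under translation by $(0,1)$, so it is independent of $\PP$.
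\end{pf}

\subsection{The domain of attraction of $\nu_\alpha$}

Start the system at time $-t$ from a deterministic $\nu$, and put
\[
H_t(\qq)=\sup_{z\le q_1}\big\{\nu(z)+L((z,-t),\qq)\big\}.
\]
The increments of $H_t(\cdot,0)$ have the law of $M_t^\nu$. We give measures the vague topology.

\begin{thm}\label{thm:attr}
Assume $\gamma<\infty$. For deterministic $\nu$ and $\alpha\in(\pi,3\pi/2)$, the following are equivalent:
\begin{enumerate}
\item $\nu((-x,0])/x\to\rho(\alpha)$ as $x\to\infty$;
\item almost surely $L_\nu$ is finite and $H_t-H_t(\0)\to h_\alpha$ locally uniformly as $t\to\infty$;
\item almost surely $L_\nu$ is finite, and $M_t^\nu\to\nu_\alpha$ in distribution as $t\to\infty$.
\end{enumerate}
\end{thm}
\begin{pf}
Write $\rho=\rho(\alpha)$ and $c=1/\tan\alpha=\gamma^2/(4\rho^2)$. Clearly (2) implies (3).

Assume (1). By Lemma \ref{lem:shape}, $L((z,0),\qq)=o(|z|)$ as $z\to-\infty$, so $L_\nu$ is finite. Let $t_n\to\infty$ and let $(\qq_n)$ be bounded. Applying Lemma \ref{lem:shape} along subsequences, we get, uniformly over the $z$ that appear in $H_{t_n}(\qq_n)$,
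\[
\nu(z)+L((z,-t_n),\qq_n)=t_n\,\psi(|z|/t_n)+o(t_n+|z|),\qquad\psi(y)=\gamma\sqrt y-\rho y .
\]
The function $\psi$ has its unique maximum at $c$, and $\psi(y)/y\to-\rho$ as $y\to\infty$. So points $\pp_n=(z_n,-t_n)$ that attain $H_{t_n}(\qq_n)$ up to an error $1/n$ satisfy $z_n/t_n\to-c$. In other words, they have direction $\alpha$. So do the corresponding points $\pp_n'$ for $H_{t_n}(\0)$. Since
\[
L(\pp_n',\qq_n)-L(\pp_n',\0)-\tfrac1n\le H_{t_n}(\qq_n)-H_{t_n}(\0)\le L(\pp_n,\qq_n)-L(\pp_n,\0)+\tfrac1n,
\]
Theorem \ref{thm:bus} gives (2).

Assume (3). By right-continuity in $z$, we can measurably choose a rational $Z_t\le0$ such that $\pp_t=(Z_t,-t)$ attains $H_t(\0)$ up to an error $1$. We claim that $\arg\pp_t\to\alpha$ in probability. Let $\alpha<\alpha'<\alpha''<3\pi/2$ and $x>0$. By Corollary \ref{cor:order}, applied along subsequences, almost surely for all large $t$ with $\arg\pp_t\ge\alpha''$,
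\[
H_t(x,0)-H_t(\0)\ge L(\pp_t,(x,0))-L(\pp_t,\0)-1\ge\nu_{\alpha'}((0,x])-2 .
\]
Take $r$ with $\rho<r<\rho(\alpha')$. The set $\{\mu:\mu([0,x])\ge rx\}$ is vaguely closed, so
\[
\limsup_{t\to\infty}\P(\arg\pp_t\ge\alpha'')\le\P\big(\nu_{\alpha'}((0,x])<rx+2\big)+\P\big(\nu_\alpha([0,x])\ge rx\big).
\]
By the ergodic theorem, the right side tends to $0$ as $x\to\infty$. For $\pi<\alpha''<\alpha'<\alpha$ the argument is the same. On $\{\arg\pp_t\le\alpha''\}$ we use the bound $H_t(\0)-H_t(-x,0)\le\nu_{\alpha'}((-x,0])+2$, together with the closed set $\{\mu:\mu((-x,0))\le rx\}$, where $\rho(\alpha')<r<\rho$. This proves the claim, so $Z_t/t\to-c$ in probability.

Put $N(x)=\nu((-x,0])$. Fix $a>0$ and $\delta\in(0,c)$, and let $x=(c-\delta)t$. With probability tending to one,
\[
-N(ax)+L((-ax,-t),\0)\le H_t(\0)\le-N(x)+L((-(c+\delta)t,-t),\0)+1 .
\]
Since $N$ is deterministic, Lemma \ref{lem:shape} gives, after letting $\delta\downarrow0$,
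\[
\liminf_{x\to\infty}\frac{N(ax)-N(x)}{x}\ge\frac{\gamma(\sqrt a-1)}{\sqrt c}=2\rho(\sqrt a-1).
\]
Sum this inequality along geometric progressions of ratio $a$. For $a>1$ we obtain $\liminf N(x)/x\ge2\rho/(1+\sqrt a)$, and for $a<1$ we obtain $\limsup N(x)/x\le2\rho/(1+\sqrt a)$. Letting $a\to1$ proves (1).
\end{pf}

\section{Absence of equilibrium for infinite time constant}\label{sec:none}

\begin{thm}\label{thm:none}
If $\gamma(F)=\infty$, then the Hammersley interacting fluid system has no equilibrium measure.
\end{thm}

Throughout this section we suppose that $\gamma=\infty$ and that $\nu$ is time invariant. Let $h$ be given by Lemma \ref{lem:ext}, and put
\[
S(x)=-h(-x,0),\qquad S^*(t)=-h(0,-t),\qquad\Lambda_k=L(-2^k\ee,\0).
\]
Thus $S(x)$ is the mass in $(-x,0]$ at time $0$, and $S^*(t)$ is the flux through the origin during $(-t,0]$. Both functions are finite and nondecreasing.

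\subsection{A normalizing sequence}

Since $\E\Lambda_k$ may be infinite, we measure the size of $\Lambda_k$ through $\Lambda_k^K=L^K(-2^k\ee,\0)$. For $k\ge0$, the function $K\mapsto\E\Lambda_k^K/K$ is continuous and tends to $0$ as $K\to\infty$, by dominated convergence. Its limit as $K\downarrow0$ is the expected length of a longest chain, which exceeds $1/2$. Let $b_k$ be the largest $K$ with $\E\Lambda_k^K\ge K/10$. Then $\E\Lambda_k^{b_k}=b_k/10$.

\begin{lem}\label{lem:b}
The sequence $(b_k)$ has the following properties.
\begin{enumerate}
\item $b_{k+1}\ge2b_k$ and $b_k/2^k\to\infty$.
\item $\P(\Lambda_k\ge b_k)\le1/10$ and $\P(\Lambda_{k+8}\le3b_k)\le1/10$.
\item If $\sum_k4^k(1-F(b_k))<\infty$, then almost surely $\Lambda_k\le b_{k+3}$ for all large $k$.
\end{enumerate}
\end{lem}
\begin{pf}
By superadditivity, $\E\Lambda_{k+1}^{2b_k}\ge2\E\Lambda_k^{b_k}=2b_k/10$, so $b_{k+1}\ge2b_k$. For fixed $K$ we then have $b_k/10\ge\E\Lambda_k^K$ for large $k$. Hence $\liminf b_k/2^k\ge10\gamma_K$, and (1) follows from $\gamma_K\uparrow\infty$.

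If $\Lambda_k\ge b_k$ then $\Lambda_k^{b_k}\ge b_k$, so Markov's inequality gives the first bound in (2). For the second, $X=\Lambda_{k+8}^{b_k}$ has $\E X\ge25b_k$. By Lemma \ref{lem:conc}, $\P(X\le\E X/2)\le\exp(-25/8)<1/10$.

For (3), put $a_k=4^k(1-F(b_k))$. For $0\le i\le k$, let $N_{k,i}$ be the number of points in $(-2^k,0]^2$ with weight greater than $b_{k-i}$. It is Poisson with mean $4^ia_{k-i}$. For $k$ so large that $a_k\le1$, let $i=i(k)$ be the largest $i\le k$ with $a_{k-i}\le8^{-i}$. If
\[
N_{k,0}=0,\qquad N_{k,i}\le3,\qquad\Lambda_k^{b_{k-i}}<2b_k ,
\]
then $\Lambda_k\le5b_k\le b_{k+3}$. The first condition fails with probability at most $a_k$, and the second with probability at most $(\E N_{k,i})^4\le16^{-i}$. By Lemma \ref{lem:conc}, the third fails with probability at most $\exp(-b_k/b_{k-i})\le\exp(-2^i)\le C16^{-i}$, for a universal $C$. By maximality, either $i=k$ or $a_{k-i-1}>8^{-i-1}$. Therefore
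\[
16^{-i(k)}\le16^{-k}+16\sum_{j=1}^k2^{-j}a_{k-j} .
\]
This is summable in $k$, and the Borel--Cantelli lemma applies.
\end{pf}

\subsection{Comparison of mass and flux}

Let $\pp=(-x,-t)$ with $x,t>0$. A geodesic from $(z,-t)$ to $\0$ with $z<-x$ crosses the left side of the rectangle $[-x,0]\times[-t,0]$. So \eqref{eq:sol} gives $0=h(\0)=\max\{h_{\rm bot},h_{\rm left}\}$, where $h_{\rm bot}$ and $h_{\rm left}$ are the suprema of $h(\vv)+L(\vv,\0)$ over the bottom side and the left side. By monotonicity,
\[
0\le h_{\rm bot}+S^*(t)\le L(\pp,\0),\qquad0\le h_{\rm left}+S(x)\le L(\pp,\0).
\]
This has two consequences. First,
\begin{equation}\label{eq:min}
\min\{S(x),S^*(t)\}\le L(\pp,\0).
\end{equation}
Second, if $S(x)-S^*(t)\ge L(\pp,\0)$, then $h_{\rm bot}\ge h_{\rm left}$, and so $h_{\rm bot}=0$. For $\vv$ on the bottom side and $y\ge0$, \eqref{eq:cross} gives
\[
h(y,0)\ge h(\vv)+L(\vv,(y,0))\ge h(\vv)+L(\vv,\0)+L(\pp,(y,0))-L(\pp,\0).
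\]
Taking the supremum over $\vv$, we find that
\begin{equation}\label{eq:push}
S(x)-S^*(t)\ge L(\pp,\0)\quad\Longrightarrow\quad h(y,0)\ge L(\pp,(y,0))-L(\pp,\0).
\end{equation}
The same holds with the two coordinates exchanged. The next lemma uses reflection symmetry to bound the right side of \eqref{eq:push} from below, uniformly in the scale.

\begin{lem}\label{lem:incr}
There are $r>0$, $k_0\ge0$ and numbers $n_k\in[2^k,\frac54\,2^k]$ such that for all $k\ge k_0$
\[
\P\big(L(-n_k\ee,(2r,0))-L(-n_k\ee,\0)\ge1\big)\ge1/3 .
\]
\end{lem}
\begin{pf}
Write $\ell(x,t)=L(\0,(x,t))$. Choose $r$ with $\P(\ell(r,r)\ge2)\ge2/3$, and let $n=2^k\ge4r$. By superadditivity, $\ell(n+r,n+r)-\ell(n,n)\ge2$ with probability at least $2/3$. So one of
\[
\ell(n+r,n)-\ell(n,n),\qquad\ell(n+r,n+r)-\ell(n+r,n)
\]
is at least $1$ with probability at least $1/3$. In the first case take $n_k=n$. In the second take $n_k=\kappa n$, where $\kappa=\sqrt{1+r/n}\le5/4$. By reflection and \eqref{eq:sym}, the second difference has the law of $\ell(n_k+\kappa r,n_k)-\ell(n_k,n_k)$.
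\end{pf}

\begin{lem}\label{lem:G}
There is an integer $m\ge1$ such that, with $\lambda=2^m$, the event $G$ that
\[
S(n_k/\lambda)<S^*(\lambda n_k)+b_{k+1}\quad\text{and}\quad S^*(n_k/\lambda)<S(\lambda n_k)+b_{k+1}\quad\text{for all }k\ge k_0
\]
has probability at least $9/10$.
\end{lem}
\begin{pf}
Put $\pp_k=(-n_k/\lambda,-\lambda n_k)$ and $Q_k=\pp_k+(0,\infty)^2$. Let $\calG_k$ be generated by the differences $h(\uu)-h(\vv)$ with $\uu,\vv\notin Q_k$. These $\sigma$-algebras decrease with $k$. By \eqref{eq:sol}, such differences are determined by $\calF_{-\lambda n_k}$ and the later Poisson points to the left of $Q_k$. So $\calG_k$ is independent of the points in $Q_k$. Consider the events
\begin{align*}
U_k&=\{S(n_k/\lambda)-S^*(\lambda n_k)\ge b_{k+1}\},\\
C_k&=\{L(\pp_k,\0)\le b_{k+1},\ \ L(\pp_k,(2r/\lambda,0))-L(\pp_k,\0)\ge1\},\\
E&=\{h(2r/\lambda,0)\ge1\}.
\end{align*}
The difference in $U_k$ equals $h(0,-\lambda n_k)-h(-n_k/\lambda,0)$, so $U_k\in\calG_k$. The event $C_k$ depends only on the points in $Q_k$. By \eqref{eq:sym} and Lemmas \ref{lem:b}(2) and \ref{lem:incr}, $\P(C_k)\ge\frac13-\frac1{10}>\frac15$. By \eqref{eq:push}, $U_k\cap C_k\subseteq E$. Hence $\P(E\mid\calG_k)>1/5$ on $U_k$. Doob's maximal inequality for the reversed martingale $\P(E\mid\calG_k)$ gives
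\[
\P\Big(\bigcup_{k\ge k_0}U_k\Big)\le5\,\P(E).
\]
The independence used above holds for any quadrant, so we can repeat the argument with the coordinates exchanged. Thus
\[
\P(G^c)\le5\,\P\big(h(2r/\lambda,0)\ge1\big)+5\,\P\big(h(0,2r/\lambda)\ge1\big).
\]
The first term tends to $0$ as $\lambda\to\infty$, by right-continuity of $\nu(\cdot)$. For the second, $h(0,\cdot)$ is monotone, so by Fubini's theorem there is a deterministic $s$ at which it is almost surely continuous. By Lemma \ref{lem:ext}(2) and (3), $h(0,2r/\lambda)\eqd h(0,s+2r/\lambda)-h(0,s)$. So the second term tends to $0$ as well.
\end{pf}

Fix this $m$ and put $d=2m+1$. Use the inequalities defining $G$ with index $k+m$, then monotonicity and \eqref{eq:min}. We see that on $G$, for all $k\ge k_0$,
\begin{equation}\label{eq:compare}
\begin{split}
\max\{S(2^k),S^*(2^k)\}&\le\min\{S(2^{k+d}),S^*(2^{k+d})\}+b_{k+d}\\
&\le\Lambda_{k+d}+b_{k+d}.
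\end{split}
\end{equation}
A very heavy point close to the horizontal axis would violate $G$. This forces such points to be rare.

\begin{lem}\label{lem:sum}
$\sum_k4^k(1-F(b_k))<\infty$.
\end{lem}
\begin{pf}
By \eqref{eq:compare} and Lemma \ref{lem:b}, $\P(S(2^k)\le b_{k+d+1})\ge4/5$ for $k\ge k_0$. Put $d'=m+d+3$ and $t_k=n_k/\lambda$. For $k>k_0$ let
\[
V_k=\{h(0,-t_k)-h(-2\lambda n_k,-t_k)\le b_{k+d'}\}\in\calF_{-t_k}.
\]
Since $2\lambda n_k\le2^{k+m+2}$, Lemma \ref{lem:ext}(2) gives $\P(V_k)\ge4/5$. Let $W_k$ be the event that the rectangle
\[
(-2\lambda n_k,-\lambda n_k]\times(-t_k,-t_{k-1}]
\]
contains a point of weight greater than $b_{k+d'+1}$. These rectangles are disjoint, and the $k$th has area $n_k(n_k-n_{k-1})\ge4^{k-1}$. On $V_k\cap W_k$,
\[
h(-\lambda n_k,0)\ge h(-2\lambda n_k,-t_k)+2b_{k+d'}\ge h(0,-t_k)+b_{k+d'} .
\]
Then $S^*(n_k/\lambda)\ge S(\lambda n_k)+b_{k+1}$, so $G$ fails.

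The events $W_k'=W_k\setminus\bigcup_{k_0<i<k}W_i$ are disjoint. Each $W_k'$ depends only on points at times after $-t_k$, so it is independent of $V_k$. Therefore
\[
\frac1{10}\ge\sum_{k>k_0}\P(V_k\cap W_k')\ge\frac45\,\P\Big(\bigcup_{k>k_0}W_k\Big).
\]
The $W_k$ are independent and their union has probability less than one, so $\sum_k\P(W_k)<\infty$. Since $\P(W_k)\ge1-\exp\big(-4^{k-1}(1-F(b_{k+d'+1}))\big)$, the lemma follows.
\end{pf}

Combining Lemma \ref{lem:sum}, Lemma \ref{lem:b}(3) and \eqref{eq:compare}, we find that almost surely on $G$
\begin{equation}\label{eq:upper}
S^*(2^k)\le b_{k+d+4}\qquad\text{for all large }k .
\end{equation}

\subsection{Ergodic sums with a superlinear bound}

By Lemma \ref{lem:ext}(1), the sequence $(S^*(n))_{n\ge0}$ has stationary increments. For such a sequence, an almost sure superlinear upper bound is never sharp. This principle is due to Aaronson \cite{Aa}. We prove the form that we need.

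\begin{lem}\label{lem:aaronson}
Almost surely on $G$, $S^*(2^{k+j})/b_k\to0$ as $k\to\infty$, for every integer $j\ge0$.
\end{lem}
\begin{pf}
Put $D=d+4$ and fix $k_1\ge0$. Call an integer $i\ge0$ good if $S^*(i+2^k)-S^*(i)\le b_{k+D}$ for all $k\ge k_1$. By \eqref{eq:upper} it is enough to prove the claim, for each $k_1$, conditionally on the event that $0$ is good (when this has positive probability). Under this conditioning, the gaps $g_1,g_2,\dots$ between successive good integers form a stationary sequence, with finite mean by Kac's theorem.

Let $\kappa(g)$ be the least $k\ge k_1$ with $2^k\ge g$, so that $2^{\kappa(g)}\le2^{k_1+1}g$. With $n=2^{k+j}$,
\[
S^*(n)\le S^*(g_1+\dots+g_n)\le\sum_{i=1}^nb_{\kappa(g_i)+D}.
\]
Almost surely $\max_{i\le n}g_i=o(n)$. So for large $k$ we have $\kappa(g_i)+D\le k$ for all $i\le n$, and then Lemma \ref{lem:b}(1) gives
\[
b_{\kappa(g_i)+D}\le2^{\kappa(g_i)+D-k}\,b_k\le Cg_ib_k/n,\qquad C=2^{k_1+1+D+j}.
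\]
Hence, for every $R\ge1$,
\[
\frac{S^*(n)}{b_k}\le\frac{2^{k+j}}{b_k}\,b_{\kappa(R)+D}+\frac Cn\sum_{i=1}^ng_i{\mathbf 1}\{g_i>R\}.
\]
The first term tends to $0$ because $b_k/2^k\to\infty$. By the ergodic theorem, the second tends to $C$ times a conditional expectation of $g_1{\mathbf 1}\{g_1>R\}$. This tends to $0$ almost surely as $R\to\infty$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm:none}:} Let $x=2^k$ and $t=2^{k+2d+16}$. Since $h$ is a solution,
\begin{equation}\label{eq:final}
L((-x,-t),\0)\le S^*(t)+\big(h(0,-t)-h(-x,-t)\big).
\end{equation}
The term in parentheses has the law of $S(x)$. By Lemma \ref{lem:aaronson} and \eqref{eq:compare}, almost surely on $G$ and for all large $k$,
\[
S^*(t)\le b_{k+d}\qquad\text{and}\qquad S(x)\le S^*(2^{k+d})+b_{k+d}\le2b_{k+d}.
\]
So the right side of \eqref{eq:final} is at most $3b_{k+d}$ with probability at least $4/5-o(1)$. By \eqref{eq:sym}, the left side has the law of $\Lambda_{k+d+8}$. This contradicts Lemma \ref{lem:b}(2).\hfill$\Box$

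\section{Appendix}

\subsection{Proof of Lemma \ref{lem:conc}}
We use the inequality for self-bounding functions \cite[Theorem 6.12]{BLM}. Let $Z\ge0$ be a function of finitely many independent variables. Suppose that there are functions $Z_i$, not depending on the $i$th variable, with $0\le Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le Z$. Then
\begin{equation}\label{eq:blm}
\E\exp(\theta Z)\le\exp\big((e^\theta-1)\E Z\big)\qquad\text{for all }\theta\in\R .
\end{equation}
Cut the rectangle into $n^2$ equal cells, and keep only the leftmost Poisson point in each cell. Let $Z$ be the resulting truncated last-passage time divided by $K$, and let $Z_i$ be its value when cell $i$ is emptied. Fix a maximizing chain. Then $Z-Z_i$ is at most the contribution of cell $i$ to this chain, so the hypotheses hold. For large $n$ we have $Z=X/K$, and $Z$ is at most the number of points in the rectangle. By dominated convergence, \eqref{eq:blm} holds for $X/K$.

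Markov's inequality with $\theta=1$ gives the first bound. The second follows by taking $\theta=-u/\E X$ and using $e^\theta-1-\theta\le\theta^2/2$ for $\theta\le0$.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:shape}}
By superadditivity and \eqref{eq:sym}, $\E L(n\ba,n\bb)/n\to f(\bb-\ba)$ for $\ba<\bb$. The same holds for $L^K$, with $\gamma_K$ in place of $\gamma$. Apply Lemma \ref{lem:conc} and the Borel--Cantelli lemma, and let $K\to\infty$. Then almost surely
\[
\liminf_{n\to\infty}L(n\ba',n\bb')/n\ge f(\bb'-\ba')\qquad\text{for all rational }\ba'<\bb' .
\]
If $\ba<\ba'<\bb'<\bb$, the rectangle from $\pp_n$ to $\qq_n$ eventually contains the one from $\lfloor r_n\rfloor\ba'$ to $\lfloor r_n\rfloor\bb'$. This gives the lower bound, which is trivial when $f(\bb-\ba)=0$.

By Kingman's theorem, almost surely $L(\0,n\ee)/n\to\gamma$, and $L(m\ee+n\ba',m\ee)/n\to f(-\ba')$ for all integers $m$ and rational $\ba'<\0$. If $\qq_n\le m\ee$ and $\ba'<\ba$, the rectangle from $\pp_n$ to $\qq_n$ is eventually contained in the one from $m\ee+\lceil r_n\rceil\ba'$ to $m\ee$. Letting $\ba'\uparrow\ba$ gives the upper bound.\hfill$\Box$

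\begin{thebibliography}{99}

\bibitem{Aa} J. Aaronson, An ergodic theorem with large normalising constants, \emph{Israel J. Math.} 38 (1981), 182--188.

\bibitem{AD} D. Aldous and P. Diaconis, Hammersley's interacting particle process and longest increasing subsequences, \emph{Probab. Theory Related Fields} 103 (1995), 199--213.

\bibitem{BCK} Y. Bakhtin, E. Cator and K. Khanin, Space-time stationary solutions for the Burgers equation, \emph{J. Amer. Math. Soc.} 27 (2014), 193--238.

\bibitem{BSV} J. Baslingker, D. Spivak and B. Vir\'ag, The shape function of last passage percolation up to constants, arXiv:2611.24319.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CPshape} E. Cator and L. P. R. Pimentel, A shape theorem and semi-infinite geodesics for the Hammersley model with random weights, \emph{ALEA} 8 (2011); arXiv:1001.4706.

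\bibitem{CP} E. Cator and L. P. R. Pimentel, Busemann functions and equilibrium measures in last passage percolation models, \emph{Probab. Theory Related Fields} 154 (2012), 89--125; arXiv:0901.2450.

\bibitem{DH} M. Damron and J. Hanson, Busemann functions and infinite geodesics in two-dimensional first-passage percolation, \emph{Comm. Math. Phys.} 325 (2014), 917--963.

\bibitem{DSY} S. Das, E. Sorensen and Z. Yang, Invariant measures for half-space geometric LPP: classification and the one force--one solution principle, arXiv:2605.22787.

\bibitem{GRS} N. Georgiou, F. Rassoul-Agha and T. Sepp\"al\"ainen, Stationary cocycles and Busemann functions for the corner growth model, \emph{Probab. Theory Related Fields} 169 (2017), 177--222.

\bibitem{Ho} C. Hoffman, Geodesics in first passage percolation, \emph{Ann. Appl. Probab.} 18 (2008), 1944--1969.

\bibitem{JRS} C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433.

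\bibitem{KM} A. Karlsson and G. A. Margulis, A multiplicative ergodic theorem and nonpositively curved spaces, \emph{Comm. Math. Phys.} 208 (1999), 107--123.

\bibitem{Li} T. M. Liggett, Coupling the simple exclusion process, \emph{Ann. Probab.} 4 (1976), 339--356.

\bibitem{Ne} C. M. Newman, A surface view of first-passage percolation, \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995, 1017--1023.

\bibitem{Wu} M. V. W\"uthrich, Asymptotic behaviour of semi-infinite geodesics for maximal increasing subsequences in the plane, \emph{In and Out of Equilibrium}, Progr. Probab. 51, Birkh\"auser, 2002, 205--226.

\end{thebibliography}

\end{document}
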